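\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
\Large{\textbf{On the valences of vertex-primitive half-arc-transitive graphs}}
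\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule

\begin{abstract}
A graph is {\em half-arc-transitive} if its automorphism group is transitive on its vertices and on its edges, but not on its arcs. Such graphs exist for every even valence greater than $2$. Much less is known if the automorphism group is also required to be primitive on the vertices. By results of Li, Lu and Maru\v si\v c and of Fawcett, Giudici, Li, Praeger, Royle and Verret, the smallest possible valence is then $12$. We prove that a vertex-primitive half-arc-transitive graph of valence $d$ exists for every even $d \geq 12$ other than $50$ and $250$. These two values remain undecided. The constructions parallel the way in which an automorphism of order $3$ orients the half-arc-transitive Nest graphs. All of the graphs obtained have universal reachability relation.
\end{abstract}

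\hrule

\section{Introduction}
\label{sec:Intro}

A finite graph which is both vertex- and edge-transitive need not be arc-transitive, although Tutte~\cite{Tut66} showed that it must be if its valence is odd. He asked what happens for even valences, and Bouwer~\cite{Bou70} answered by constructing a half-arc-transitive graph of each even valence greater than $2$ (see Section~\ref{sec:prelim} for the definitions). Conder and \v Zitnik~\cite{ConZit16} later proved that almost all of Bouwer's graphs are half-arc-transitive, so there are infinitely many examples of each such valence.

The automorphism groups of these graphs are imprimitive, and vertex-primitive examples have been much harder to find. The first ones are due to Praeger and Xu~\cite{PraXu93}, and further ones were given in~\cite{DuXu99,TayXu94}. Their valences were studied by Li, Lu and Maru\v si\v c~\cite{LiLuMar04}, who proved that no valence smaller than $10$ occurs and constructed examples for infinitely many valences, the smallest being $14$. Their problem of finding the least valence was solved by Fawcett, Giudici, Li, Praeger, Royle and Verret~\cite{Faw18}, who showed that $10$ does not occur while $12$ does. This leaves open the primitive counterpart of Tutte's question.

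\begin{question}
\label{que:main}
For which integers $k$ is there a vertex-primitive half-arc-transitive graph of valence $2k$? In particular, is there one for every sufficiently large $k$?
\end{question}

We answer the second part in the affirmative, and the first part for all but two integers: if $k \notin \{25,125\}$, then such a graph exists if and only if $k \geq 6$ (see Theorem~\ref{the:main}). To our knowledge, it was not previously known whether the valence $16$ occurs, or whether the list of missing even valences is finite.

Our graphs share a feature with the family of half-arc-transitive Nest graphs of Jajcay, Miklavi\v c, \v Sparl and Vasiljevi\'c~\cite{JMSV19}. Each edge of such a graph lies on a triangle which can be rotated but not reflected, and the extra symmetry responsible for this acts on a cyclic group of automorphisms as multiplication by a cube root of unity. We use a similar kind of rotation inside primitive groups. If $k$ is a prime, a multiplier of order greater than $2$ of a cyclic group of order $k-1$ almost always suffices. For $k = 8$ and $k = 9$ we use the cube root of unity $2$ modulo $7$, and four more values of $k$ need rotations of other kinds. Cartesian powers then supply the remaining valences. The passage from normalizers to non-self-paired suborbits is a standard one, used in this context in~\cite{Faw18,LiLuMar04}. The work lies in finding groups in which the suborbit has a prescribed length and no further automorphism reverses the orientation. We rely on the classification of finite simple groups through the results we cite, but no computer calculations are needed.

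For the two remaining values we have neither an example nor a proof that none exists.

\begin{problem}
\label{pro:rest}
Decide whether vertex-primitive half-arc-transitive graphs of valences $50$ and $250$ exist.
\end{problem}

Our result also bears on the reachability relation. Half-arc-transitive graphs for which it is universal were constructed for valence $12$ in~\cite{KutMarSpa10} and for valence $6$ in~\cite{JMSV19}. In Theorem~\ref{the:universal} we obtain them for all the valences realized in this paper.

\section{Notation and definitions}
\label{sec:prelim}

All graphs are finite and simple, and groups act on the right. We use the notation of~\cite{Atlas}, so that $D_n$ is the dihedral group of order $n$. The socle of a group $G$ is denoted by $\soc(G)$. Unattributed facts about $\Sz(8)$, ${}^3D_4(2)$ and $J_1$ are from~\cite{Atlas}.

A group $G \leq \Aut(\G)$ is {\em half-arc-transitive} if it is transitive on the vertices and on the edges of $\G$, but not on its arcs. In this case no element of $G$ interchanges two adjacent vertices, and each of the two $G$-orbits of arcs is an orientation of $\G$. The graph $\G$ is {\em half-arc-transitive}, or {\em vertex-primitive}, if $\Aut(\G)$ is half-arc-transitive, or primitive on the vertices, respectively. A vertex-primitive graph with at least one edge is connected. In a connected graph of valence $d$, every prime dividing the order of a vertex-stabilizer is at most $d$.

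Let $\G$ be half-arc-transitive, with one of its two orientations fixed. The {\em reachability relation}~\cite{CamPraWor93} is the equivalence relation on the edges generated by having a common tail or a common head. Its classes are the {\em alternets}, and it is {\em universal} if there is just one alternet.

We now state the three main results that we take from the literature.

\begin{proposition}[{\cite{LiLuMar04} and \cite[Corollaries 1.4 and 1.5]{Faw18}}]
\label{pro:known}
There is no vertex-primitive half-arc-transitive graph of valence less than $12$. There are such graphs of valences $12$ and $14$.
\end{proposition}

The next proposition is a weak form of the O'Nan--Scott theorem (see~\cite[Chapter~4]{DixMor96}).

\begin{proposition}
\label{pro:ONS}
Let $A$ be a primitive group on a set $V$ whose size is not a prime power. Then $N = \soc(A) \cong L^m$ for a nonabelian simple group $L$, and $|V| \geq 5^m$. If $N$ is not regular, then $V = \Delta^r$ and $N = M^r$ acts coordinatewise for some $r \geq 1$, where $M$ is transitive on $\Delta$, a point stabilizer $M_\delta$ fixes no point other than $\delta$, and either
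\begin{itemize}\itemsep = 0pt
\item[(a)] $M \cong L$, or
\item[(b)] $M \cong L^\ell$ for some $\ell \geq 2$ and $|\Delta| = |L|^{\ell-1}$.
\end{itemize}
\end{proposition}

The inclusions between primitive groups with different socles, the smaller of which is almost simple, were classified by Liebeck, Praeger and Saxl~\cite[Tables II--VI]{LPS87} (see also~\cite{Pra90}, and~\cite{Xia17} for alternating socles). We need only the following cases of that classification.

\begin{proposition}
\label{pro:LPS}
Let $G$ be a primitive group on $V$ with point stabilizer $H$, and let $G \leq A \leq \Sym(V)$, where $A$ does not contain $\Alt(V)$.
\begin{itemize}\itemsep = 0pt
\item[(i)] If $(G,H)$ is one of $(S_{21},\PGL_2(7))$, $(G_2(p),\PSL_2(8))$ with $p \geq 17$ a prime, $(\Sz(8),5{:}4)$, $({}^3D_4(2),13{:}4)$ and $(J_1,D_6 \times D_{10})$, then $\soc(A) = \soc(G)$.
\item[(ii)] If $(G,H) = (S_p,\AGL_1(p))$ with $p \geq 11$ a prime, then either $\soc(A) = \soc(G)$, or $G$ lies in a subgroup $S_{p+1}$ of $A$ whose point stabilizer is $\PGL_2(p)$.
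\end{itemize}
\end{proposition}

\section{The graphs $\G(G,H,c)$}
\label{sec:graphs}

In this section we describe the graphs, give a criterion for their half-arc-transitivity and state the main theorem.

\begin{construction}
Let $H$ be a nontrivial core-free maximal subgroup of a group $G$ and let $c \in G \setminus H$. Then $G$ acts primitively on the set $V$ of right cosets of $H$. Writing $v$ for the coset $H$, we let $\G(G,H,c)$ be the graph with vertex set $V$ whose edges are the images of $\{v,v^c\}$ under $G$.
\end{construction}

We will always choose $c$ to normalize a subgroup $R$ of $H$. Then $R$ fixes each of the vertices $v, v^c, v^{c^2}, \ldots$, and $c$ rotates the cycle they form. This cycle takes over the role of the triangles in the Nest graphs. The first lemma, which is close to~\cite[Lemma 2.1]{Faw18}, ensures that $G$ cannot reflect it.

\begin{lemma}
\label{le:rotation}
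Let $H$ be a nontrivial core-free maximal subgroup of $G$, let $R$ be a subgroup of index $k$ in $H$ and let $c \in N_G(R)$. Suppose that one of the following holds:
\begin{itemize}\itemsep = 0pt
\item[(a)] $R$ is maximal and self-normalizing in $H$, and $c^2 \notin R$;
\item[(b)] $R = H \cap H^c$, and no element of $N_H(R)c$ has its square in $R$.
\end{itemize}
Then $\G(G,H,c)$ has valence $2k$ and $G$ acts half-arc-transitively on it.
\end{lemma}

\begin{proof}
Suppose that (a) holds. Then $c \notin H$, as $N_H(R) = R$. Since $H$ is self-normalizing in $G$, we get $R \leq H \cap H^c < H$, and so $R = H \cap H^c$. The squares of the elements of $Rc$ lie in $Rc^2 \neq R$. Thus (a) implies (b).

Assume (b) and let $w = v^c$. The stabilizer of the arc $(v,w)$ is $R$, so the $H$-orbit of $w$ has length $k$. If some $g \in G$ interchanged $v$ and $w$, then $g$ would normalize $R$ and satisfy $g^2 \in R$. The element $gc^{-1}$ would fix $v$ and normalize $R$, giving $g \in N_H(R)c$, a contradiction. Hence the orbit of $(v,w)$ is an orientation in which every vertex has $k$ out-neighbors and $k$ in-neighbors.
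\end{proof}

\begin{lemma}
\label{le:odd}
Let $\G = \G(G,H,c)$ be as in Lemma~\ref{le:rotation}. Suppose that $T = \soc(G)$ is a nonabelian simple group, that $|\Aut(T):G|$ is odd and that $\soc(\Aut(\G)) = T$. Then $\G$ is vertex-primitive and half-arc-transitive.
\end{lemma}

\begin{proof}
Let $A = \Aut(\G)$. We have $G \leq A \leq \Aut(T)$, so $A$ is primitive and $|A:G|$ is odd. If $A$ were arc-transitive, then the $A$-orbit of an arc $(v,w)$ would be twice as long as its $G$-orbit, and so $|A:G| = 2|A_{vw}:G_{vw}|$ would be even.
\end{proof}

The next observation reduces Question~\ref{que:main} to the values of $k$ which are minimal under divisibility.

\begin{lemma}
\label{le:power}
If $\G$ is a vertex-primitive half-arc-transitive graph of valence $2k$ and $m \geq 1$, then the $m$-th Cartesian power of $\G$ is a vertex-primitive half-arc-transitive graph of valence $2km$.
\end{lemma}

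\begin{proof}
Denote the power by $\Sigma$. The group $\Aut(\G) \wr S_m$ is vertex- and edge-transitive on $\Sigma$. It is primitive, because $\Aut(\G)$ is primitive and not regular~\cite[Lemma 2.7A]{DixMor96}.

Write $\G$, and hence $\Sigma$, as a Cartesian product of prime graphs. By the theorem of Sabidussi and Vizing, each automorphism of $\Sigma$ is composed of a permutation of the prime coordinates and of isomorphisms between the corresponding factors~\cite[Theorem 6.10]{HIK11}. Two adjacent vertices differ in exactly one prime coordinate. An automorphism interchanging them thus fixes this coordinate and reverses an edge of the corresponding prime factor. This factor is also a factor of $\G$, so some automorphism of $\G$ reverses an edge, a contradiction.
\end{proof}

The groups we use are collected in Table~\ref{tab:all}. Together with Proposition~\ref{pro:known} and Lemma~\ref{le:power} they give the following theorem, which is proved in the next section.

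\begin{table}[ht]
\centering
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $G$ & $H$ & $R$ & order of $c$ \\
\hline
prime $p \geq 11$, $p \neq 13$ & $S_p$ & $\AGL_1(p)$ & $\ZZ_{p-1}$ & $>2$ \\
$8$ & $S_{21}$ & $\PGL_2(7)$ & $\AGL_1(7)$ & $3$ \\
$9$ & $G_2(p)$, $p \equiv \pm 1 \pmod 9$ & $\PSL_2(8)$ & $2^3{:}7$ & $3$ \\
$10$ & $\Sz(8)$ & $5{:}4$ & $\ZZ_2$ & $4$ \\
$13$ & ${}^3D_4(2)$ & $13{:}4$ & $\ZZ_4$ & $4$ \\
$15$ & $J_1$ & $D_6 \times D_{10}$ & $2^2$ & $3$ \\
$625$ & $A_5^{216000} \rtimes (A_5 \wr \ZZ_4)$ & $A_5 \wr \ZZ_4$ & $A_4 \wr \ZZ_4$ & $3$ \\
\hline
\end{tabular}}
\caption{Vertex-primitive half-arc-transitive graphs $\G(G,H,c)$ of valence $2k$.}
\label{tab:all}
\end{table}

\begin{theorem}
\label{the:main}
Let $k$ be a positive integer different from $25$ and $125$. Then a vertex-primitive half-arc-transitive graph of valence $2k$ exists if and only if $k \geq 6$.
\end{theorem}

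\section{Vertex-primitive half-arc-transitive graphs of valence $2k$}
\label{sec:proof}

We go through the rows of Table~\ref{tab:all} in three subsections. None of the graphs is complete or edgeless, so their automorphism groups do not contain $\Alt(V)$.

\subsection{The case of a prime $k \geq 11$, $k \neq 13$}

\begin{proposition}
\label{pro:prime}
For every prime $p \geq 11$ other than $13$ there is a vertex-primitive half-arc-transitive graph of valence $2p$ and order $(p-2)!$.
\end{proposition}

\begin{proof}
Let $G = \Sym(\FF_p)$ and $H = \AGL_1(p)$, which is maximal in $G$ by~\cite{LPS87}. The group $R \cong \ZZ_{p-1}$ of the maps $x \mapsto ax$ is maximal and self-normalizing of index $p$ in $H$. All units modulo $n$ have square $1$ only if $n$ divides $24$, and $p-1$ does not divide $24$. There is thus a positive integer $\mu$, coprime to $p-1$, with $\mu^2 \not\equiv 1 \pmod{p-1}$. The permutation $c \colon x \mapsto x^\mu$ normalizes $R$, on which it acts as the multiplier $\mu$. Since $c^2$ is nontrivial and fixes $1$, it is not in $R$. By Lemma~\ref{le:rotation}, the graph $\G = \G(G,H,c)$ has valence $2p$.

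As $G = \Aut(A_p)$, by Lemma~\ref{le:odd} it remains to exclude the second possibility in Proposition~\ref{pro:LPS}(ii) for $A = \Aut(\G)$. Suppose that it occurs, so that $H \leq Y \leq A_v$ with $Y \cong \PGL_2(p)$. The group $H$ has two orbits of length $p$ on the neighbors of $v$, so the $Y$-orbit of $w = v^c$ has length $p$ or $2p$. Hence $Y_w$ has order $p^2-1$ or $(p^2-1)/2$, and it contains $R$. By Dickson's theorem, a subgroup of $\PGL_2(p)$ of order coprime to $p$ either has order at most $2(p+1)$ or is one of $A_4$, $S_4$ and $A_5$. But $(p^2-1)/2 > 2(p+1)$, and none of these three groups has an element of order $p-1 \geq 10$.
\end{proof}

\subsection{The case $k \in \{8,9,10,13,15\}$}

For each group $G$ in this subsection the index $|\Aut(\soc(G)):G|$ is $1$ or $3$. By Proposition~\ref{pro:LPS}(i) and Lemma~\ref{le:odd}, it therefore suffices to find $H$, $R$ and $c$ as in Table~\ref{tab:all} which satisfy the hypotheses of Lemma~\ref{le:rotation}.

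\begin{lemma}
\label{le:8}
There is a vertex-primitive half-arc-transitive graph of valence $16$.
\end{lemma}

\begin{proof}
Let $H = \PGL_2(7)$ act on the $21$ cosets of its maximal subgroup $D_{16}$, and let $G = S_{21}$. The subgroup $R = \AGL_1(7)$ is maximal and self-normalizing of index $8$ in $H$. As $\gcd(42,16) = 2$, it is transitive on the $21$ points, with stabilizers of order $2$. We may thus identify the points with $\FF_7 \times (\FF_7^*/\{\pm 1\})$ so that $R$ consists of the maps $(x,y) \mapsto (ax+b,ay)$.

We check that $H$ is maximal in $G$. A primitive group of degree $21$ not containing $A_{21}$ is $\PGL_2(7)$, or is a subgroup of $S_7$ or of $\mathrm{P\Gamma L}_3(4)$ (see~\cite[Appendix B]{DixMor96}). The group $H$ does not embed in $S_7$, since it has an element of order $8$. It does not embed in $\mathrm{P\Gamma L}_3(4)$, since there no element of order $7$ is conjugate to its inverse. Finally, the involution $(x,y) \mapsto (-x,y)$ of $R$ has exactly three fixed points and so is odd, whence $H \not\leq A_{21}$.

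The permutation $c \colon (x,y) \mapsto (x,2y)$ has order $3$ and centralizes $R$. Since $R$ has trivial center, $c^2 \notin R$, and Lemma~\ref{le:rotation}(a) applies.
\end{proof}

\begin{lemma}
\label{le:9}
There are infinitely many vertex-primitive half-arc-transitive graphs of valence $18$.
\end{lemma}

\begin{proof}
Let $p \equiv \pm 1 \pmod 9$ be a prime. Then $G = G_2(p)$ has a maximal subgroup $H \cong \PSL_2(8)$ by~\cite[Theorem A]{Kle88}. A Borel subgroup $R = E \rtimes \langle s \rangle$ of $H$, with $E \cong 2^3$ and $s$ of order $7$, is maximal and self-normalizing of index $9$ in $H$. As $3$ does not divide $|R|$, it suffices to find an element of order $3$ normalizing $R$.

We view $G$ as the automorphism group of the octonion algebra over $\FF_p$. It acts faithfully on the $7$-dimensional space $W$ of elements of trace zero, preserving the norm. Since $s$ permutes the seven nontrivial characters of $E$ cyclically, $W$ is the orthogonal sum of seven anisotropic eigenlines of $E$. Let $e_0$ span one of them, put $e_i = e_0^{s^i}$ for $i \in \ZZ_7$, and let $\chi_i$ be the character afforded by $e_i$. After replacing $s$ by $s^{-1}$ if necessary, we have $\chi_i\chi_{i+1} = \chi_{i+3}$. Hence $e_ie_{i+1} = \lambda e_{i+3}$ for a scalar $\lambda$ independent of $i$. Taking norms shows that each $e_i$ has norm $\lambda^2$. We divide all the $e_i$ by $\lambda$. Then $e_i^2 = -1$, distinct $e_i$ anticommute, and the alternative laws give
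$$
e_ie_{i+1} = e_{i+3}, \qquad e_{i+1}e_{i+3} = e_i, \qquad e_{i+3}e_i = e_{i+1}.
$$
These rules determine the multiplication, and they are preserved by the multiplier $c \colon e_i \mapsto e_{2i}$. Thus $c$ is an element of $G$ of order $3$, and it normalizes $\langle s \rangle$. An automorphism fixing all seven lines is determined by its signs on $e_0$, $e_1$ and $e_2$, so $E$ is the group of all such automorphisms. Therefore $c$ normalizes $E$ too.
\end{proof}

Suzuki groups were already used to construct half-arc-transitive graphs in~\cite{LiLuMar04}. We use the action of $\Sz(8)$ of degree $1456$.

\begin{lemma}
\label{le:10}
There is a vertex-primitive half-arc-transitive graph of valence $20$.
\end{lemma}

\begin{proof}
Let $G = \Sz(8)$. By~\cite{Suz62}, a Sylow $2$-subgroup of $G$ is the set $\FF_8^2$ with the product
$$
(a,b)(a',b') = (a+a',\,b+b'+a^4a'),
$$
and all cyclic subgroups of order $4$ in $G$ are conjugate. We may therefore choose a maximal subgroup $H \cong 5{:}4$ containing $g = (1,0)$. Let $R = \langle g^2 \rangle = \langle (0,1) \rangle$, so that $|H:R| = 10$ and $N_H(R) = \langle g \rangle$. Choose $a \in \FF_8 \setminus \FF_2$ and put $c = (a,0)$. Then $c$ centralizes $R$ and $c \notin H$.

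The group $H \cap H^c$ contains $R$. It has no subgroup of order $5$, since such a subgroup would be normal in both $H$ and $H^c$, and hence in $G$. It is thus a cyclic $2$-group, and so it lies in $C_H(R) \cap C_{H^c}(R) = \langle g \rangle \cap \langle g^c \rangle$. Now $g^c = (1,a+a^4)$, and $a+a^4$ is nonzero and has trace $0$, so it is not in $\FF_2$. It follows that $g^c \notin \langle g \rangle$ and $H \cap H^c = R$.

The elements of $\langle g \rangle c$ have first coordinate $a$ or $a+1$, so their squares are $(0,a^5)$ and $(0,(a+1)^5)$. As $x \mapsto x^5$ is a permutation of $\FF_8$ fixing $0$ and $1$, neither square is in $R$. Thus Lemma~\ref{le:rotation}(b) applies.
\end{proof}

\begin{lemma}
\label{le:13}
There is a vertex-primitive half-arc-transitive graph of valence $26$.
\end{lemma}

\begin{proof}
Let $G = {}^3D_4(2) \leq D_4(8)$. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the simple roots of $D_4$, with $\beta$ the central one, and put $\alpha = \alpha_1+\alpha_2+\alpha_3$. For $t \in \FF_8$ write $(t_1,t_2,t_3) = (t,t^2,t^4)$. The group $G$ contains the short root elements
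$$
X(t) = \prod_{i=1}^3 x_{\alpha_i}(t_i), \qquad Y(t) = \prod_{i=1}^3 x_{\beta+\alpha_i}(t_i), \qquad Z(t) = \prod_{i=1}^3 x_{\beta+\alpha-\alpha_i}(t_i),
$$
and the long root involutions $y = x_{\beta+\alpha}(1)$ and $z = x_{2\beta+\alpha}(1)$. Each of $X$, $Y$ and $Z$ is additive in $t$, and $y$ and $z$ commute with all the listed elements. In characteristic $2$ the commutator relations of $D_4$ carry no signs (see~\cite{Car72}). With $\Tr$ denoting the trace from $\FF_8$ to $\FF_2$, they give
\begin{equation}
\label{eq:comm}
\begin{array}{c}
Y(u)^{X(t)} = Y(u)\,Z(t^2u^4+t^4u^2)\,y^{\Tr(t^6u)}z^{\Tr(tu^6)}, \\[1ex]
{[X(t),Z(w)]} = y^{\Tr(tw)}, \qquad [Y(u),Z(w)] = z^{\Tr(uw)}.
\end{array}
\end{equation}

Fix $t,u \in \FF_8$ which are linearly independent over $\FF_2$, and let $g = X(t)Y(u)$. By (\ref{eq:comm}) we have $g^2 \in Z(e)\langle y,z \rangle$, where $e = (tu(t+u))^2 \neq 0$, and all four elements of this coset are conjugate to $Z(e)$. In particular, $g$ has order $4$. The involution $Z(e)$ lies in a subgroup $\mathrm{SL}_2(8)$ generated by two opposite short root subgroups, so it inverts an element of order $7$. The product of two long root involutions has order at most $4$, so $g^2$ is not a long root involution. For the same reason, neither is an involution in a maximal subgroup $13{:}4$ of $G$. Now $G$ has exactly one class of elements of order $4$ whose squares are not long root involutions, namely the class $4C$ of~\cite{Atlas}. We may thus choose a maximal subgroup $H \cong 13{:}4$ containing $g$. Then $R = \langle g \rangle$ is maximal and self-normalizing of index $13$ in $H$.

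Choose $w \in \FF_8$ with $\Tr(tw) = \Tr(uw) = 1$ and let $c = X(u)Z(w)$. Since $\Tr(u^7) = \Tr(1) = 1$, the relations (\ref{eq:comm}) give $g^{X(u)} = gyz = g^{Z(w)}$. Hence $c$ centralizes $g$. Moreover, $c^2 = [X(u),Z(w)] = y$, which is not in $R$ because it is a long root involution. Thus Lemma~\ref{le:rotation}(a) applies.
\end{proof}

\begin{lemma}
\label{le:15}
There is a vertex-primitive half-arc-transitive graph of valence $30$.
\end{lemma}

\begin{proof}
Let $G = J_1$, let $H \cong D_6 \times D_{10}$ be a maximal subgroup, and let $R \cong 2^2$ be a Sylow $2$-subgroup of $H$. Then $|H:R| = 15$ and $N_H(R) = R$. The group $R$ lies in a Sylow $2$-subgroup $E \cong 2^3$ of $G$, and $N_G(E) \cong 2^3{:}7{:}3$. As $E$ has seven subgroups of order $4$, some element $c$ of order $3$ normalizes $R$. Clearly $c \notin H$, and no element of $Rc$ has its square in $R$. A subgroup of order $3$ or $5$ of $H \cap H^c$ would be normal in both $H$ and $H^c$, and hence in $G$. Therefore $H \cap H^c = R$, and Lemma~\ref{le:rotation}(b) applies.
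\end{proof}

\subsection{The case $k = 625$}

Here we use a twisted wreath product (see~\cite{Bad93} and~\cite[Section 4.7]{DixMor96}). The graph is a Cayley graph whose generators have order $3$, so that the rotated cycles are again triangles.

Let $T = A_5$, let $\Omega = \{1,\ldots,5\}^4$, and let $P = T^4 \rtimes \langle \zeta \rangle$ act on $\Omega$ in product action, where $\zeta$ shifts the four positions cyclically. We identify $T$ with the diagonal subgroup of $T^4$, put $Q = T \times \langle \zeta \rangle$ and let $\varphi \colon Q \to T$ be the projection. Under pointwise multiplication,
$$
B = \{f \colon P \to T \mid f(xq) = f(x)^{\varphi(q)} \text{ for all } x \in P,\ q \in Q\}
$$
is a group isomorphic to $T^n$, where $n = |P:Q| = 216000$. Its simple factors correspond to the cosets $xQ$, and $\supp(f)$ denotes the set of cosets on which $f$ is nontrivial. The group $P$ acts on $B$ by $f^g(x) = f(gx)$, permuting the simple factors transitively. We let $G = B \rtimes P$ act on the set $B$, with $B$ acting by right multiplication.

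Let $u = (1,1,2,3)$ and $U = u^Q$. Thus $U$ consists of the $240$ tuples with exactly one pair of equal entries, these being in cyclically adjacent positions. The group $Q$ is regular on $U$. With $\tau = (1\,2\,4) \in T$, we can therefore define $F \colon \Omega \to T$ by
$$
F(u^q) = \tau^{\varphi(q)} \ \text{ for } q \in Q, \qquad F(a) = 1 \ \text{ for } a \notin U.
$$
For $a \in \Omega$ put $f_a(x) = F(a^x)$. Then $f_a$ is an element of $B$ of order $3$, and $f_a^g = f_{a^g}$ for all $g \in P$. Let $S = \{f_a \mid a \in \Omega\}$. Throughout this subsection $\G$ is the graph on $B$ with the edges $\{b,fb\}$, where $b \in B$ and $f \in S$, and $A = \Aut(\G)$. Clearly $G$ is vertex- and edge-transitive on $\G$.

We first show that the supports of the $f_a$ determine the Hamming graph on $\Omega$.

\begin{lemma}
\label{le:count}
For distinct $a,b \in \Omega$ let $\theta(a,b) = |\supp(f_a) \cap \supp(f_b)|/|\supp(f_a)|$. Then $\theta(a,b) < 1$, and $\theta(a,b) = 3/8$ if and only if $a$ and $b$ differ in exactly one position. In particular, $\G$ has valence $1250$.
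\end{lemma}

\begin{proof}
By the {\em shape} of $(a,b)$ we mean the set of positions in which $a$ and $b$ differ, taken up to cyclic shifts. As $T$ is $2$-transitive, two pairs lie in the same $P$-orbit if and only if they have the same shape. Now $xQ \in \supp(f_a)$ if and only if $a^x \in U$, and $U$ is a $Q$-orbit. Hence $\theta(a,b)$ is the proportion of elements of $U$ among the tuples $b'$ for which $(u,b')$ has the shape of $(a,b)$. The numbers are as follows.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{shape} & \{1\} & \{1,2\} & \{1,3\} & \{1,2,3\} & \{1,2,3,4\} \\ \hline
\text{tuples in } \Omega & 16 & 64 & 32 & 256 & 256 \\ \hline
\text{tuples in } U & 6 & 23 & 16 & 92 & 102 \\ \hline
\theta & 3/8 & 23/64 & 1/2 & 23/64 & 51/128 \\ \hline
\end{array}
$$
Indeed, the numbers of tuples of $U$ differing from $u$ precisely on $\{1\}$, $\{2\}$, $\{3\}$, $\{4\}$ are $1,1,2,2$. For $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$ they are $6,5,7,5$, and for $\{1,3\}$, $\{2,4\}$ they are $8,8$. Each value occurs in each position in $48$ tuples of $U$, so counting agreements with $u$ gives the fourth entry as $4 \cdot 48 - 4 - 3 \cdot 6 - 2 \cdot 39 = 92$. The last entry follows from $|U| = 240$. Since the $f_a$ have order $3$ and pairwise distinct supports, the $1250$ elements $f_a^{\pm 1}$ are distinct.
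\end{proof}

In particular $P$ is faithful on $S$, and so $G \leq A$.

\begin{lemma}
\label{le:primitive}
The only $P$-invariant subgroups of $B$ are $1$ and $B$. Consequently, $G$ is primitive and $C_A(B) = 1$.
\end{lemma}

\begin{proof}
Let $M \neq 1$ be a $P$-invariant subgroup of $B$. The set $\{f(1) \mid f \in M\}$ is a nontrivial subgroup of $T$ normalized by $\varphi(Q) = T$. Thus $M$ projects onto every simple factor of $B$. By Scott's lemma, $M$ is a direct product of diagonal subgroups, isomorphic to $T$, whose supports partition the set of cosets. Let $Y \geq Q$ be the stabilizer in $P$ of the one whose support contains the coset $Q$. The action of $Y$ on it gives a homomorphism $Y \to \Aut(T) = S_5$ which is nontrivial on $T \leq Q$.

Suppose that $M \neq B$. Then $Y > Q$, so $Y \cap T^4$ properly contains the diagonal $T$. It is therefore a product of two or four copies of $T$, permuted transitively by $\zeta$, and so it is a minimal normal subgroup of $Y$. The homomorphism then embeds it in $S_5$, which is impossible. This proves the first claim, which says that $P$ is maximal in $G$.

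The group $C_A(B)$ consists of the left multiplications by the elements of some $P$-invariant subgroup of $B$. If it were nontrivial, then $A$ would contain all inner automorphisms of $B$, and $S \cup S^{-1}$ would contain the conjugacy class of $f_u$. But this class has $20^{|\supp(f_u)|} > 1250$ elements.
\end{proof}

\begin{lemma}
\label{le:normal}
The group $B$ is normal in $A$.
\end{lemma}

\begin{proof}
The group $A$ is primitive of degree $60^n$, and we use the notation of Proposition~\ref{pro:ONS}. Let $K$ be the kernel of the action of $A$ on the $m$ simple factors of $N = \soc(A)$. As $B$ is a minimal normal subgroup of $G$, either $B \leq K$ or $B \cap K = 1$. In the latter case $5^n$ divides $m!$, so $m > 4n$, contrary to $5^m \leq 60^n$. Thus $B \leq K$. Since $K/N \leq \Out(L)^m$ is soluble and $B$ is perfect, $B \leq N$. If $N$ is regular, then $B = N$ and we are done.

Suppose that $N$ is not regular, and let $v = (\delta,\ldots,\delta) \in \Delta^r$. If a neighbor of $v$ differs from $v$ in $s$ coordinates, then its $N_v$-orbit consists of at least $2^s \geq 2s$ neighbors, all differing from $v$ in these same coordinates. As $\G$ is connected and $N$ is transitive, each of the $r$ coordinates occurs for some neighbor. Hence $2r \leq 1250$, that is, $r \leq 625$.
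\medskip

\noindent
Case 1: $M \cong L$.\\
The projection of $B$ to a factor $L$ is transitive on $\Delta$, and $|\Delta| = 60^{n/r}$. This projection is thus isomorphic to $T^j$ with $j \geq n/625$, and so $j \geq 346$. On the other hand, $|L| = |\Delta||L_\delta|$ and $L_\delta \leq A_v$, so no prime divisor of $|L|$ exceeds $1250$.

Clearly $L$ is not sporadic. If $L = A_d$, then $d \geq 5j > 1259$, and $1259$ is a prime, a contradiction. So $L$ is of Lie type, over a field $\FF_q$. One of the primes $3$ and $5$ is not the characteristic, and the corresponding rank of $L$ is at least $346$. For an odd prime other than the characteristic, this rank is at most the rank of the ambient algebraic group~\cite[Theorem 4.10.3]{GLS98}. Hence $L$ is a classical group of dimension greater than $346$, and $|L|$ is divisible by a primitive prime divisor of $q^{334}-1$, which exists by Zsigmondy's theorem. This prime is congruent to $1$ modulo $334$. As $335$, $669$ and $1003 = 17 \cdot 59$ are composite, it exceeds $1250$, a contradiction.
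\medskip

\noindent
Case 2: $M \cong L^\ell$ with $\ell \geq 2$.\\
Here $|L|^{(\ell-1)r} = 60^n$. The nonabelian simple groups whose orders involve only the primes $2$, $3$ and $5$ have orders $60$, $360$ and $25920$, so $L \cong T$. Then $m = \ell r = n + r < 2n$. The projection of a simple factor of $B$ to a simple factor of $N$ is trivial or onto. Since the $n$ simple factors of $B$ commute, they have pairwise disjoint supports among the $m$ factors of $N$. These supports have equal size, as $P$ permutes them transitively, and so they have size $1$. The remaining $r$ factors of $N$ then centralize $B$, contradicting Lemma~\ref{le:primitive}.
\end{proof}

\begin{proposition}
\label{pro:625}
The graph $\G$ is a vertex-primitive half-arc-transitive graph of valence $1250$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:count} and~\ref{le:primitive} we only need to show that $\G$ is not arc-transitive. Suppose that it is. By Lemma~\ref{le:normal}, there is then some $\psi \in \Aut(B)$ which preserves $S \cup S^{-1}$ and maps $f_u$ into $S^{-1}$. Write
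$$
f_a^\psi = (f_{a^\pi})^{\varepsilon(a)} \qquad (a \in \Omega),
$$
where $\pi \in \Sym(\Omega)$, $\varepsilon(a) = \pm 1$ and $\varepsilon(u) = -1$. Replacing $\psi$ by $\psi g$ with $g \in P$ does not change $\varepsilon$. Since $\psi$ permutes the simple factors of $B$, the permutation $\pi$ preserves $\theta$. By Lemma~\ref{le:count} it is an automorphism of the Hamming graph on $\Omega$, that is, $\pi \in S_5 \wr S_4$.

After multiplying $\psi$ by an element of $P$, we may assume that it fixes the simple factor corresponding to the coset $Q$. There is then some $\sigma \in S_5$ with $f^\psi(1) = f(1)^\sigma$ for all $f \in B$. Hence
\begin{equation}
\label{eq:F}
F(a^\pi)^{\varepsilon(a)} = F(a)^\sigma \qquad \text{for all } a \in \Omega.
\end{equation}
In particular, $\pi$ preserves $U$. After a further multiplication by an element of $Q$ we may assume that $u^\pi = u$.

Consider the number of tuples of $U$ with prescribed entries in two given positions. For adjacent positions it is $12$ if the entries are equal and $9$ otherwise. For opposite positions it is $0$ if the entries are equal and $12$ otherwise. It follows that $\pi$ permutes the positions by a symmetry of the $4$-cycle and applies one and the same permutation $\rho \in S_5$ to all entries. Since $u^\pi = u$, either the positions are fixed and $\rho \in \{1,(4\,5)\}$, or they are permuted by $(1\,2)(3\,4)$ and $\rho \in \{(2\,3),(2\,3)(4\,5)\}$.

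For $t \in T$ we have $(u^t)^\pi = u^{\rho^{-1}t\rho}$. Let $J = \{1,2,4\}$ be the set of points moved by $\tau$. Comparing the points moved by the two sides of (\ref{eq:F}) for $a = u^t$ gives
\begin{equation}
\label{eq:J}
J^{\rho^{-1}t\rho} = J^{t\sigma} \qquad \text{for all } t \in T.
\end{equation}
Taking $t = 1$ we get $J^\sigma = J$. By (\ref{eq:J}), the stabilizer of $J$ in $T$ then also stabilizes $J^{\rho^{-1}}$. Its orbits are $J$ and $\{3,5\}$, so $J^\rho = J$. Of the four candidates for $\rho$ only the identity has this property. Now (\ref{eq:J}) says that $\sigma$ fixes every $3$-subset, so $\sigma = 1$. But then (\ref{eq:F}) for $a = u$ reads $\tau^{-1} = \tau$, a contradiction.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{the:main}]
The condition $k \geq 6$ is necessary by Proposition~\ref{pro:known}. By Propositions~\ref{pro:known}, \ref{pro:prime} and~\ref{pro:625} and Lemmas~\ref{le:8}--\ref{le:15}, the required graph exists if $k$ is a prime greater than $5$ or one of
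$$
6,\ 8,\ 9,\ 10,\ 15,\ 625.
$$
By Lemma~\ref{le:power}, it suffices to show that every $k \geq 6$ other than $25$ and $125$ is a multiple of one of these numbers. We may assume that $k$ has no prime divisor greater than $5$. If $k$ has two distinct prime divisors, then it is divisible by $6$, $10$ or $15$. Otherwise it is a power of $2$, $3$ or $5$, and so it is divisible by $8$, $9$ or $625$.
\end{proof}

We end with the consequence for the reachability relation mentioned in the introduction.

\begin{theorem}
\label{the:universal}
For every even $d \geq 12$ other than $50$ and $250$ there is a half-arc-transitive graph of valence $d$ with universal reachability relation.
\end{theorem}

\begin{proof}
Let $\G$ be a graph of valence $d$ given by Theorem~\ref{the:main}. For each alternet consider the set of tails of its edges. Edges with a common tail lie in the same alternet, so these sets are disjoint and form an $\Aut(\G)$-invariant partition of the vertex set. Each of them contains all $d/2 > 1$ in-neighbors of some vertex. As $\Aut(\G)$ is primitive, there is only one such set, and hence only one alternet.
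\end{proof}

\end{document}
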